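\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nt}{\mathcal{N}_{tot}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\bf Typical number of equilibria and topology trivialization in random non-gradient ODE's on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fyodorov computed the mean number of equilibria of the spherical model with non-relaxational dynamics, and found that it drops from exponentially large to two at a critical strength $\sigma_c$ of the magnetic field. We study the number of equilibria in a typical sample, for nonlinear polynomial couplings with any mixture of degrees and any asymmetry. We prove that its exponential growth rate is self-averaging and is positive for every $\sigma<\sigma_c$. For $0<\sigma<\sigma_c$ the typical number is exponentially smaller than the mean. For non-gradient dynamics the typical rate vanishes quadratically at $\sigma_c$, whereas the rate of the mean vanishes linearly. We find the typical rate exactly at zero field and, if the couplings have no linear part, on an explicit interval of fields. The main tool is a theorem which converts approximate equilibria into exact ones.
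\end{abstract}

\section{Introduction}

A basic characteristic of a large system of autonomous ODE's with a random right-hand side is its total number $\Nt$ of equilibria. For Gaussian vector fields the Kac--Rice formula expresses $\E\{\Nt\}$ as a random matrix average. In this way one finds `topology trivialization' transitions between phases with a bounded and with an exponentially large mean \cite{FK,F}. The mean of an exponentially large quantity may however be carried by rare samples. It does not show that a typical system has many equilibria.

Rigorous lower bounds on the typical number have come from the second moment method. For gradient fields on the sphere this was initiated by Subag \cite{S17}, who treated deep minima of the pure $p$-spin model. It was extended to nearly pure models in \cite{BSZ}, and to all energies for $p\ge32$ in \cite{SZ}. Systems of independent polynomials are treated in \cite{S23}. The closest result for non-gradient dynamics is due to Kivimae \cite{K}. For the pure model without magnetic field he proved that $\Nt/\E\{\Nt\}\to1$ when $p>9$ and the asymmetry parameter $\tau$ lies in $(0,1)$. For the other pure models with $p\ge3$ he matched the first two moments on the exponential scale. He pointed out that this would determine the typical growth rate if $N^{-1}\ln\Nt$ were known to concentrate, and that such concentration was an open problem.

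Less is known in a magnetic field. In the gradient case Belius, \v{C}ern\'y, Nakajima and Schmidt \cite{BCNS} computed the mean for a deterministic field, and conjectured that the resulting threshold is sharp for typical samples. Huang and Sellke \cite{HS1,HS2} asked whether the typical trivial phase can be larger than the one seen by the mean. They gave a partial answer by constructing exponentially many \emph{approximate} critical points below the threshold. Non-rigorous replica calculations of typical counts can be found in \cite{RBBC,FPRU,LLR}.

In this paper we address both questions for the system introduced in \cite{CKDP} and studied in \cite{F},
\begin{equation}\label{ode}
\dot x_k=-\lambda(t)x_k+h_k+f_k(x),\quad k=1,\dots,N,\qquad |x|^2=N,
\end{equation}
where the Lagrange multiplier $\lambda(t)$ enforces the constraint. Gradient dynamics is included as a special case.

\section{Model definition and main results}

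As in \cite{F}, the $h_k$ are i.i.d.\ centred Gaussians of variance $\sigma^2$, and $f$ is an independent centred Gaussian field with
\begin{equation}\label{cov}
\E\{f_k(x)f_l(x')\}=\delta_{kl}\Phi_1\Big(\frac{x\cdot x'}N\Big)+\frac{x_lx'_k}{N}\Phi_2\Big(\frac{x\cdot x'}N\Big).
\end{equation}
We take $f$ to be a polynomial of degree $D\ge2$:
\begin{equation}\label{poly}
\Phi_1(u)=\sum_{d=1}^Da_du^d,\quad \Phi_2(u)=\sum_{d=1}^Dc_du^{d-1},\qquad a_d\ge0,\quad -a_d\le c_d\le da_d,\quad a_D>0 .
\end{equation}
These fields are constructed in (\ref{tensor}) below. The explicit example of \cite{F} has $D=2$, and the pure $p$-spin model has the single degree $d=p-1$. We assume $\Phi_1(1)+\Phi_2(1)>0$, which excludes only the case $x\cdot f(x)\equiv0$. Let $d_*$ be the least $d$ with $a_d>0$, and put
\[
A=\Phi_1(1),\quad A'=\Phi_1'(1),\quad \tau=\frac{\Phi_2(1)}{A'},\quad b^2=\frac{\sigma^2+A}{A'},\quad \sigma_c^2=A'-A,\quad \sigma_1^2=\frac{A}{A'}\sigma_c^2 .
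\]
Then $-1<\tau\le1$, and $\tau=1$ exactly for gradient dynamics. The main theorem of \cite{F} is a formula for $\E\{\Nt\}$. Its asymptotic analysis, carried out there for even $N$, gives $N^{-1}\ln\E\{\Nt\}\to\ln(1/b)$ for $\sigma<\sigma_c$ and $\E\{\Nt\}\to2$ for $\sigma>\sigma_c$.

We study the random variable
\[
\Sigma_N=\frac1N\ln(1+\Nt),
\]
and compare it with
\begin{equation}\label{Splus}
\Sigma_+(\sigma)=\begin{cases}\dfrac12\ln\dfrac{A'}{A}-\dfrac{\sigma^2}{2A},&0\le\sigma\le\sigma_1,\\[2ex]
\dfrac12\Big(\dfrac{\sigma^2}{\sigma_c^2}-1-\ln\dfrac{\sigma^2}{\sigma_c^2}\Big),&\sigma_1\le\sigma\le\sigma_c .\end{cases}
\end{equation}
Set $\vartheta=2$ if $\tau<1$ and $\vartheta=3$ if $\tau=1$. We write `w.h.p.' for `with probability tending to one as $N\to\infty$'.

\begin{theorem}\label{main}
Under the above assumptions:
\begin{enumerate}
\item[(i)] For every $\sigma\ge0$ we have $\E|\Sigma_N-\E\Sigma_N|\to0$.
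\item[(ii)] There is $c=c(\Phi_1,\Phi_2)>0$ such that for all $0\le\sigma<\sigma_c$ and $\gamma>0$, w.h.p.
\[
c(\sigma_c-\sigma)^\vartheta\le\Sigma_N\le\Sigma_+(\sigma)+\gamma .
\]
Moreover $\Sigma_+(\sigma)<\ln(1/b)$ for $0<\sigma<\sigma_c$.
\item[(iii)] If $\sigma^2\le(1-1/d_*)A$, and in particular if $\sigma=0$, then in probability
\[
\Sigma_N\to\frac12\ln\frac{\Phi_1'(1)}{\Phi_1(1)}-\frac{\sigma^2}{2\Phi_1(1)} .
\]
\end{enumerate}
The same holds if $h$ is a deterministic vector with $|h|^2=N\sigma^2$.
\end{theorem}

\begin{remark}
By (ii), $\sigma_c$ is the trivialization threshold for typical samples. For $\tau=1$ this proves the sharpness conjectured in \cite{BCNS}, and answers the question of \cite{HS1}, for polynomial mixtures on a single sphere. For $\tau<1$ both bounds in (ii) are of order $(\sigma_c-\sigma)^2$, while $\ln(1/b)$ is of order $\sigma_c-\sigma$. The mean therefore locates the transition correctly but gives the wrong critical exponent.
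\end{remark}

\begin{remark}
Part (i) is the concentration property asked for in \cite{K}, for the total count. Part (iii) at $\sigma=0$ extends the typical growth rates of \cite{K,SZ} to all $p\ge3$, all asymmetries and all mixtures. On their ranges of parameters those papers control the ratio $\Nt/\E\{\Nt\}$, which we do not. Since $A'\ge d_*A$, the interval in (iii) is contained in $[0,\sigma_1]$, and for pure models it is all of $[0,\sigma_1]$.
\end{remark}

To describe the proof we pass to the unit sphere $S\subset\R^N$. Let $P_x$ be the orthogonal projection onto $x^\perp$, and put
\[
F(x)=N^{-1/2}\big(h+f(\sqrt N x)\big),\qquad V^F(x)=P_xF(x).
\]
The equilibria are the zeros of $V^F$ on $S$. A set is \emph{$\delta$-separated} if its points are at mutual distances at least $\delta$. Let $M(\eps,\delta)$ be the largest size of a $\delta$-separated subset of $\{x\in S:|V^F(x)|\le\eps\}$. Theorem \ref{transfer} below shows that $\Nt$ and $M(\eps,\delta)$ have nearly the same growth rate when $\delta$ is small and $\eps$ is a suitable power of $\delta$. This gives (i), and reduces (ii) and (iii) to the following statements.

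\begin{proposition}\label{weak}
Let $\sigma^2\le(1-1/d_*)A$ and $\gamma>0$. There is $\delta>0$ such that for every $\eps>0$
\[
\PP\big\{M(\eps,\delta)\ge e^{N(\Sigma_+(\sigma)-\gamma)}\big\}\ge e^{-o(N)} .
\]
\end{proposition}

\begin{proposition}\label{whole}
There is $c=c(\Phi_1,\Phi_2)>0$ with the following property. For each $0<\sigma<\sigma_c$ there is $\delta>0$ such that for every $\eps>0$, w.h.p.\ $M(\eps,\delta)\ge\exp\{cN(\sigma_c-\sigma)^\vartheta\}$.
\end{proposition}

\begin{proposition}\label{upper}
For $0\le\sigma<\sigma_c$ and $\gamma>0$, w.h.p.\ $\Sigma_N\le\Sigma_+(\sigma)+\gamma$. If also $\sigma>0$, then $\Sigma_+(\sigma)<\ln(1/b)$.
\end{proposition}

It is essential that the rates in the first two propositions do not depend on $\eps$. The third is a first moment bound at fixed $h$. For $\tau=1$ that calculation, and the function (\ref{Splus}), are in \cite{BCNS}.

\subsection{Discussion and open problems}

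Outside the range of part (iii) we do not determine the typical rate, nor prove that $\E\Sigma_N$ converges. For $\tau=1$ our bounds place the critical exponent between $2$ and $3$. The replica calculation \cite{LLR} for the Euclidean model of \cite{FK} gives the exponents $2$ for $\tau<1$ and $3$ for $\tau=1$, which suggests that our lower bound has the right order in both cases. We do not treat non-polynomial couplings or the classification of equilibria by stability.

\section{From approximate to exact equilibria: proof of Theorem \ref{main}}

Put $p=D+1$. In this section $c,C,C_0$ denote positive constants depending only on $\Phi_1,\Phi_2,\sigma$, and $N$ is large. The field $h$ may be random or deterministic.

\begin{theorem}\label{transfer}
Let $\delta>0$ be sufficiently small and $\eps=\delta^{45p^2}$.
\begin{enumerate}
\item[(a)] If a sequence $K_N$ satisfies $\PP\{M(\eps,\delta)\ge K_N\}\ge e^{-o(N)}$, then w.h.p.\ $1+\Nt\ge e^{-\delta N}K_N$.
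\item[(b)] The probability that $\Nt>e^{\delta^{1/3}N}M(\eps,\delta)$ is exponentially small in $N$.
\end{enumerate}
\end{theorem}

Newton's method alone does not give (a), because the Jacobian at an approximate equilibrium may have many small singular values. We apply it only in the other directions. In the soft directions we let a small independent piece of the disorder cancel the residual, and keep only the points where this happens. Lemma \ref{hit} shows that enough points survive. After $O(\ln\ln N)$ rounds the survivors become exact equilibria.

\subsection{Preliminaries}

Write $\phi=\sigma^2+\Phi_1$ and $\psi=\Phi_2$. For random $h$, (\ref{cov}) becomes
\begin{equation}\label{covF}
N\Cov\big(u\cdot F(x),u'\cdot F(x')\big)=(u\cdot u')\,\phi(x\cdot x')+(u\cdot x')(u'\cdot x)\,\psi(x\cdot x').
\end{equation}
Let $T_d\in(\R^N)^{\otimes(d+1)}$, $0\le d\le D$, have i.i.d.\ standard Gaussian entries. Let $T_d^{[j]}(x)$ be the vector obtained by contracting every slot of $T_d$ except the $j$-th with $x$. Then (\ref{covF}) is realized by
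\begin{equation}\label{tensor}
F(x)=\frac1{\sqrt N}\sum_{d=0}^D\sum_{j=0}^d\theta_{dj}T_d^{[j]}(x),
\end{equation}
where $\theta_{00}=\sigma$, and $\sum_j\theta_{dj}^2=a_d$, $(\sum_j\theta_{dj})^2=a_d+c_d$ for $d\ge1$. Such coefficients exist by (\ref{poly}). We denote by $G$ the part of $F$ of degree $D$, and by $T$ the standard Gaussian vector $(T_0,\dots,T_D)$. For deterministic $h$ we omit $T_0$ from $T$.

Let $\|F\|$ be the supremum over the unit ball of the operator norms of $F$ and its first two derivatives. Changing $T$ by $T'$ changes $F$ by at most $CN^{-1/2}|T'|$ in this norm. The usual net argument for Gaussian multilinear forms gives $\|F\|,\|G\|\le C_0$ with probability at least $1-e^{-N}$. We use Gaussian concentration also in the form
\begin{equation}\label{iso}
\PP\{T\in\mathcal E\}\;\PP\{\operatorname{dist}(T,\mathcal E)>R\}\le e^{-R^2/4}.
\end{equation}

For $x\in S$ and $u\in x^\perp$ with $|u|\le1$, put $y(u)=(x+u)/|x+u|$ and
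\[
W^F_x(u)=F(y(u))-\big(x\cdot F(y(u))\big)(x+u)\in x^\perp .
\]
Then $|y(u)-x|\le|u|$ and $|V^F(y(u))|\le|W_x^F(u)|$, and $W_x^F(u)=0$ if and only if $y(u)$ is an equilibrium. The map $W^F_x$ is linear in $F$, and its first two derivatives are bounded by $C\|F\|$. Moreover
\[
W_x^F(0)=V^F(x),\qquad \nabla W^F_x(0)=J^F(x):=P_x\nabla F(x)|_{x^\perp}-\big(x\cdot F(x)\big){\bf 1}.
\]

Fix $x$ and an orthonormal basis containing $x$. The quantities $x\cdot F(x)$, $V^F(x)$ and $P_x\nabla F(x)|_{x^\perp}$ involve tensor entries with exactly zero, one and two indices other than $x$. They are therefore independent. The last one has the law of $\sqrt{A'/N}\,X$, where $X$ is the elliptic matrix of size $n=N-1$, with $\E X_{ij}X_{kl}=\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}$. Since $\tau>-1$,
\begin{equation}\label{goe}
J^F(x)=\beta B+\text{a matrix independent of }B,
\end{equation}
where $\beta>0$ is a constant and $B$ is a GOE matrix with off-diagonal variance $1/N$. The same holds for $G$, because $Da_D+c_D\ge(D-1)a_D>0$.

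\begin{lemma}\label{sing}
Let $Y$ be any deterministic real $n\times n$ matrix and $N^{-1/5}\le s\le1/2$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-cs^4N^2}$, the matrix $Y+\beta B$ has at most $CsN$ singular values in $[0,2s]$.
\item[(b)] The least singular value satisfies $\PP\{s_{\min}(Y+\beta B)<N^{-4}\}\le CN^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k=\lceil sN\rceil$, and let $Y'$ consist of the first $n-k$ columns of $Y+\beta B$. Let $\varrho_j$ be the distance from the $j$-th column of $Y'$ to the span of the others. The negative second moment identity \cite[Lemma A.4]{TV} states that $\sum_js_j(Y')^{-2}=\sum_j\varrho_j^{-2}$. Deleting row $j$ can only decrease $\varrho_j$. After this deletion column $j$ is independent of the other columns, whose span has codimension at least $k$. Hence $\E\varrho_j^{-2}\le N/(\beta^2(k-2))$. By interlacing, the mean number of singular values of $Y+\beta B$ in $[0,3s]$ is at most $k+9s^2N^2/(\beta^2(k-2))\le CsN$.

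Take a $(1/s)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,2s]$ and to $0$ on $[3s,\infty)$. Its sum over the singular values is a $(C/s)$-Lipschitz function of the standard Gaussians defining $B$. Gaussian concentration at deviation $sN$ gives (a).

(b) By the Schur complement formula, each principal $2\times2$ block of $(Y+\beta B)^{-1}$ equals $(Y''+\beta B'')^{-1}$, where $B''$ is the corresponding block of $B$ and $Y''$ is independent of $B''$. A real $2\times2$ matrix acts on $\mathbb C$ as $\zeta\mapsto z\zeta+w\bar\zeta$, and its least singular value is $||z|-|w||$. Here $w$ is the traceless symmetric part. Given $Y''$ and $z$, it is a planar Gaussian with covariance $\beta^2{\bf 1}/N$, so $|w|$ has density at most $C\sqrt N$. Thus each entry of $(Y+\beta B)^{-1}$ exceeds $N^3$ in modulus with probability at most $CN^{-5/2}$. A union bound gives (b).
\end{proof}

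Call a field \emph{$s$-regular} if $\|F\|\le C_0$ and, for every $x\in S$, the matrix $J^F(x)$ has at most $C_0sN$ singular values in $[0,s]$. When $\|F\|$ is bounded these singular values are $C$-Lipschitz in $x$. Apply Lemma \ref{sing}(a) on a net of size $(C/s)^N$, and note that $s^4N^2\ge N^{6/5}$. After enlarging $C_0$ we get
\begin{equation}\label{reg}
\PP\{F\text{ is not $s$-regular}\}\le2e^{-N},\qquad N^{-1/5}\le s\le1/2 .
\end{equation}
This holds uniformly if the part $G$ of $F$ is multiplied by a factor in $[1/2,1]$.

\subsection{A lower bound for the number of rare Gaussian events}

The next lemma is in the spirit of Borell's reverse hypercontractivity \cite{Bor}. Applying It\^o's formula to powers of conditional expectations goes back to Neveu \cite{Nev}.

\begin{lemma}\label{hit}
Let $\xi$ be a standard Gaussian vector, $\Pi_1,\dots,\Pi_K$ orthogonal projections, and $\mathcal A_i$ an event determined by $\Pi_i\xi$. Let $0<\chi\le1\le\Lambda$. Suppose that for every unit vector $g$ at most $\Lambda$ indices satisfy $|\Pi_ig|^2>1-\chi$. Then, with $\alpha=4/\chi$, for all $z\ge2\Lambda$
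\[
\PP\Big\{\sum_i1_{\mathcal A_i}\le z\Big\}\le\Big(\frac z{\sum_i\PP(\mathcal A_i)^\alpha}\Big)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
Discard the null events, and write $\xi=\xi_1$ for a Brownian motion $\xi_t$. For $t<1$ the martingale $\pi_i(t)=\PP(\mathcal A_i\mid\xi_t)$ is a positive smooth function of $(t,\Pi_i\xi_t)$. Hence $d\pi_i=\pi_i\,v_i\cdot d\xi_t$ with $v_i=\Pi_iv_i$. Put $Z_t=\sum_i\pi_i^\alpha$, and let $\langle\cdot\rangle$ denote the average over $i$ with weights $\pi_i^\alpha/Z_t$. Then
\[
\frac{dZ_t}{Z_t}=\alpha\langle v\rangle\cdot d\xi_t+\frac{\alpha(\alpha-1)}2\langle|v|^2\rangle\,dt,
\]
so the drift of $Z_t^{-1/\alpha}$ is
\begin{equation}\label{drift}
\tfrac12Z_t^{-1/\alpha}\big[(\alpha+1)|\langle v\rangle|^2-(\alpha-1)\langle|v|^2\rangle\big].
\end{equation}
We may assume $Z_0>z$, and we stop the process when it reaches $z$. Until then each weight is at most $1/(2\Lambda)$, so $\langle|\Pi_ig|^2\rangle\le1-\chi/2=1-2/\alpha$ for every unit $g$. Taking $g$ along $\langle v\rangle$ gives
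\[
|\langle v\rangle|^2=\langle v_i\cdot\Pi_ig\rangle^2\le(1-2/\alpha)\langle|v|^2\rangle .
\]
Since $(\alpha+1)(1-2/\alpha)\le\alpha-1$, the drift (\ref{drift}) is nonpositive. The stopped process $Z_t^{-1/\alpha}$ is thus a bounded supermartingale. As $t\to1$ we have $Z_t\to\sum_i1_{\mathcal A_i}$ almost surely. On the event in question the stopped process therefore tends to $z^{-1/\alpha}$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{jets}
Let $0<\delta\le1$, let $x_1,\dots,x_K\in S$ be $\delta$-separated, and put $\alpha=C\delta^{-2p^2}$ with a suitable $C$. Let $\mathcal A_i$ be an event determined by $(G(x_i),\nabla G(x_i))$, with $\PP(\mathcal A_i)\ge e^{-L}$. If $Ke^{-2\alpha L}\ge2(5/\delta)^p$, then with probability at least $1-e^{-L}$ more than $Ke^{-2\alpha L}$ of these events occur.
\end{lemma}

\begin{proof}
Since $D\ge2$, every term of $G(x)$ and $\nabla G(x)$ contracts at least one slot of $T_D$ with $x$. So $\mathcal A_i$ is determined by $\Pi_iT_D$, where $\Pi_i={\bf 1}-P_{x_i}^{\otimes p}$. It suffices to verify the hypothesis of Lemma \ref{hit} with $\Lambda=(5/\delta)^p$ and $\chi=c\delta^{2p^2}$.

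Suppose that $|g|=1$ and that more than $\Lambda$ of the points satisfy $|P_{x_i}^{\otimes p}g|^2<\chi$. At most $\Lambda$ points lie within $\delta/4$ of any subspace of dimension at most $p$, because their projections are $\delta/2$-separated in its unit ball. We can therefore choose $p+1$ such points $z_0,\dots,z_p$, each at distance more than $\delta/4$ from the span of its predecessors. They span a parallelepiped of volume at least $(\delta/4)^p$. Hence the dual basis $z_j^*$ of their span satisfies $|z_j^*|\le(4/\delta)^p$.

Write ${\bf 1}=R_\perp+\sum_jR_j$, where $R_j=z_j(z_j^*)^T$ and $R_\perp$ projects onto the orthogonal complement of the span. Then $R_\perp=R_\perp P_{z_i}$, and $R_j=R_jP_{z_i}$ for $j\ne i$. Expand ${\bf 1}^{\otimes p}$ into $(p+2)^p$ terms. Each term omits some $R_i$, and so factors through $P_{z_i}^{\otimes p}$. This gives $1=|g|\le(p+2)^p(4/\delta)^{p^2}\sqrt\chi$, which is false for small $c$.
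\end{proof}

\subsection{Improving one approximate equilibrium}

\begin{lemma}\label{step}
Let $t>0$ be sufficiently small, $s=\max(t^{1/10},N^{-1/5})$, and $L=CNs\ln(1/t)$ with a suitable $C$. Let $F$ be a deterministic $s$-regular field, and let $x\in S$ satisfy $|V^F(x)|\le t^{4/3}$. There is an event $\mathcal A$, determined by $(G(x),\nabla G(x))$ and of probability at least $e^{-L}$, with the following property. On $\mathcal A\cap\{\|G\|\le C_0\}$ there is $y\in S$ with $|y-x|\le Ct^{9/10}$ and
\[
|V^{F+tG}(y)|\le t^{5/3}.
\]
If $t\le N^{-10}$, one can require $V^{F+tG}(y)=0$.
\end{lemma}

\begin{proof}
Write $V=V^F(x)$, $J=J^F(x)$, $a=V^G(x)$, $Y=J^G(x)$ and $W=W_x^{F+tG}$. Let $Q$ project onto the left singular vectors of $J$ with singular values at most $s$. Its rank $k$ is at most $C_0sN$. Let $R$ be the inverse of $J$ on the other singular directions, so that $JR={\bf 1}-Q$, $RQ=0$ and $\|R\|\le1/s$.

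The variables $Qa$, $({\bf 1}-Q)a$ and $Y$ are independent, and $Qa$ has covariance $a_DQ/N$. A ball of radius $t^2$ in $\R^k$ contains a cube of side $t^2/\sqrt N$. So for any $w$ with $|w|\le2t^{4/3}$,
\begin{equation}\label{ball}
\PP\{|Q(w+ta)|\le t^3\}\ge(ct^2)^ke^{-CNt^{2/3}}\ge2e^{-L}.
\end{equation}
Put $u_0=-R(V+ta)$. If $|({\bf 1}-Q)a|\le C_0$, then $|u_0|\le Ct/s\le Ct^{9/10}$.

For the first assertion take $\mathcal A=\{|Q(V+ta)|\le t^3\}$. On $\mathcal A\cap\{\|G\|\le C_0\}$ Taylor's formula gives
\[
|W(u_0)|\le|Q(V+ta)|+C(t|u_0|+|u_0|^2)\le Ct^{9/5}\le t^{5/3},
\]
and we take $y=y(u_0)$.

Now let $t\le N^{-10}$, so that $s=N^{-1/5}$. Put $E(u)=W_x^F(u)-V-Ju+tYu$. Define $\mathcal A$ by the four conditions
\[
|({\bf 1}-Q)a|\le C_0,\qquad \|Y\|\le2C_0,\qquad s_{\min}\big(\nabla W_x^F(u_0)+tY\big)\ge tN^{-4},
\]
\[
|Q(V+E(u_0)+ta)|\le t^3 .
\]
The vector $u_0$ depends only on $({\bf 1}-Q)a$. By (\ref{goe}) and Lemma \ref{sing}(b), the first three conditions hold with probability at least $1/2$. They imply $\|\nabla E(u)\|\le C(t+|u|)$ and $|E(u_0)|\le Ct^2/s^2\le t^{4/3}$. Neither these conditions nor $E(u_0)$ involve $Qa$, so (\ref{ball}) gives $\PP(\mathcal A)\ge e^{-L}$.

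Work on $\mathcal A\cap\{\|G\|\le C_0\}$ and put $u_1=u_0-RE(u_0)$, so that $|u_1-u_0|\le Ct^2/s^3$. We have $W(u)=V+ta+Ju+E(u)+O(t|u|^2)$, and hence
\[
W(u_1)=Q\big(V+ta+E(u_0)\big)+E(u_1)-E(u_0)+O(t^3/s^2)=O(t^3/s^4)=O(Nt^3).
\]
The matrix $\nabla W(u_1)$ differs from $\nabla W^F_x(u_0)+tY$ by $O(Nt^2)$ in norm. Its least singular value is therefore at least $\theta=tN^{-4}/2$. The second derivative of $W$ is bounded, and $|W(u_1)|/\theta^2=O(N^9t)\to0$. So $u\mapsto u-\nabla W(u_1)^{-1}W(u)$ is a contraction of the closed ball of radius $2|W(u_1)|/\theta\le t$ about $u_1$. Its fixed point is a zero of $W$.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

\begin{proof}[Proof of (a)]
We may assume $K_N\ge e^{\delta N}$. By (\ref{iso}) with $R=c\eps\sqrt N$, w.h.p.\ $M(2\eps,\delta)\ge K_N$. (Boosting a probability $e^{-o(N)}$ by concentration is a classical device, see \cite{Fr}.)

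Let $t_0=\delta^{33p^2}$ and $t_{j+1}=t_j^{5/4}$. Let $m$ be the first index with $t_m\le N^{-10}$, so that $m=O(\ln\ln N)$ and $t_m\ge N^{-13}$. Obtain $F_0$ from $F$ by multiplying $G$ by $(1-\sum_{j\le m}t_j^2)^{1/2}$. With independent copies $G_0,\dots,G_m$ of $G$ put
\[
F_{j+1}=F_j+t_jG_j .
\]
Then $F_{m+1}$ has the law of $F$. W.h.p.\ $\|F_0-F\|\le Ct_0^2$, and $2\eps+Ct_0^2\le t_0^{4/3}$. So w.h.p.\ there is a $\delta$-separated set of at least $K_N$ points with $|V^{F_0}|\le t_0^{4/3}$.

Let $s_j,L_j$ be the parameters of Lemma \ref{step} for $t=t_j$, and let $\alpha=C\delta^{-2p^2}$ be the parameter of Lemma \ref{jets} for separation $\delta/2$. For small $\delta$ and large $N$,
\[
\sum_{j\le m}L_j\le CN\sum_jt_j^{1/10}\ln\frac1{t_j}+CN^{4/5}\ln^2N\le Nt_0^{1/11}=N\delta^{3p^2}.
\]
Thus, for small $\delta$,
\begin{equation}\label{budget}
2\alpha\sum_{j\le m}L_j\le\frac{\delta N}2,\qquad C\sum_{j\le m}t_j^{9/10}\le\frac\delta4 .
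\end{equation}

At stage $j$ we condition on $F_0,G_0,\dots,G_{j-1}$. We have a set of points, determined by these fields, with $|V^{F_j}|\le t_j^{4/3}$. If $F_j$ is $s_j$-regular, Lemma \ref{step} attaches to each point an event for $G_j$. By Lemma \ref{jets}, a fraction at least $e^{-2\alpha L_j}$ of these events occur, except with probability $e^{-L_j}$. If also $\|G_j\|\le C_0$, we move the corresponding points as in Lemma \ref{step}. They then satisfy $|V^{F_{j+1}}|\le t_j^{5/3}=t_{j+1}^{4/3}$.

By (\ref{budget}) the points remain $\delta/2$-separated, and their number never falls below $e^{-\delta N/2}K_N\ge e^{\delta N/2}$. So Lemma \ref{jets} applies at every stage. After stage $m$ the points are distinct equilibria of $F_{m+1}$. By (\ref{reg}), the probability that some stage fails is at most $\sum_{j\le m}(3e^{-N}+e^{-L_j})$. This tends to zero because $L_j\ge N^{4/5}$.
\end{proof}

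We use the Kac--Rice formula in the form of \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}. Let $W$ be a smooth Gaussian map between spaces of equal dimension, with nondegenerate values. Then almost surely all its zeros are nondegenerate, and their intensity at $u$ is the density of $W(u)$ at $0$ times $\E\{|\det\nabla W(u)|\mid W(u)=0\}$. A bounded continuous weight depending on $\nabla W(u)$ may be inserted on both sides.

\begin{proof}[Proof of (b)]
Let $t=\eps/(2C_0)$ and $s=\sqrt\delta$. Write $F=F_0+tG_0$ with $G_0$ a copy of $G$ independent of $F_0$. Condition on $F_0$, which we may assume $s$-regular. Choose a maximal $\delta$-separated subset $\mathcal S$ of $\{|V^{F_0}|\le\eps/2\}$. If $\|G_0\|\le C_0$, then $|\mathcal S|\le M(\eps,\delta)$ and every equilibrium of $F$ is within $\delta$ of some $x\in\mathcal S$. It then gives a zero $u$ of $W_x^F$ with
\begin{equation}\label{loc}
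|u|\le2\delta,\qquad\|\nabla W_x^F(u)-J\|\le C\delta,\qquad\text{where }J=J^{F_0}(x).
\end{equation}
By Markov's inequality it suffices to show that, for each $x\in\mathcal S$, the mean number of such zeros is at most $\exp(CN\sqrt\delta\ln\frac1\delta)$.

Define $Q$ and $k\le C_0sN$ as in Lemma \ref{step}. Let $\hat J$ have the singular vectors of $J$ and the singular values $\hat s_i=\max(s_i(J),s)$. Put $U(u)=W_x^{F_0}(u)+(\hat J-J)u$. On $|u|\le2\delta$ we have
\[
\|\nabla U-\hat J\|\le C\delta,\qquad |U|\le1,\qquad({\bf 1}-Q)U=({\bf 1}-Q)W_x^{F_0}.
\]
So $U$ is injective there, and under (\ref{loc})
\[
\frac{|\det\nabla W_x^F(u)|}{|\det\nabla U(u)|}\le\prod_i\frac{\hat s_i+C\delta}{\hat s_i-C\delta}\le e^{CN\sqrt\delta}.
\]
By (\ref{covF}), the vector $W^F_x(u)$ has conditional mean $W_x^{F_0}(u)$ and covariance $v({\bf 1}+uu^T)$, where $v=a_Dt^2/N$. Its density at zero is at most
\[
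(2\pi v)^{-n/2}\exp\Big\{-\frac{|({\bf 1}-Q)U(u)|^2}{2v(1+4\delta^2)}\Big\}.
\]
Insert these bounds into the Kac--Rice formula and change variables from $u$ to $U$. The component $QU$ stays in the unit ball of $\R^k$, whose volume is at most $(2\pi e/k)^{k/2}$. The mean is therefore at most
\[
e^{CN\sqrt\delta}(1+4\delta^2)^{n/2}\Big(\frac{eN}{ka_Dt^2}\Big)^{k/2}\le\exp\Big(CN\sqrt\delta\ln\frac1\delta\Big),
\]
where the last factor on the left is $1$ if $k=0$.
\end{proof}

We can now deduce Theorem \ref{main}, using the three propositions proved in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $u_N$ with $\PP\{\Sigma_N>u_N\}\le1/N\le\PP\{\Sigma_N\ge u_N\}$. By Theorem \ref{transfer}(b),
\[
\PP\big\{M(\eps,\delta)\ge e^{-\delta^{1/3}N}(e^{Nu_N}-1)\big\}\ge\frac1{2N}.
\]
By Theorem \ref{transfer}(a), w.h.p.\ $\Sigma_N\ge u_N-\delta-\delta^{1/3}-N^{-1}\ln2$. As $\delta$ is arbitrarily small, $\Sigma_N-u_N\to0$ in probability. All equilibria are almost surely nondegenerate, so B\'ezout's theorem for the system $F(x)=\lambda x$, $|x|^2=1$ gives $\Nt\le2D^N$. Thus $\Sigma_N$ is bounded, and (i) follows.

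Decreasing $\delta$ can only increase $M(\eps,\delta)$. So Propositions \ref{weak} and \ref{whole} may be combined with Theorem \ref{transfer}(a) for arbitrarily small $\delta$. This gives the lower bounds in (iii) and (ii); the case $\sigma=0$ of (ii) follows from (iii). The remaining claims are Proposition \ref{upper}.
\end{proof}

\section{Asymptotic analysis for $N\gg1$: proof of Propositions \ref{weak}--\ref{upper}}

The length of a Gaussian $h$ is independent of its direction and of $f$, and $|h|/\sqrt N\to\sigma$. Replacing this length by $\sigma\sqrt N$ changes $F$ by $o(1)$ w.h.p. By rotation invariance it is therefore enough to prove each of Propositions \ref{weak} and \ref{whole} either for random or for deterministic $h$.

\subsection{A second moment bound without determinants}

Let $\mu$ be the uniform probability measure on the unit sphere of a hyperplane in $\R^N$. For points $y,y'$ of this sphere write $r=y\cdot y'$. Every probability measure $\nu$ on it satisfies
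\begin{equation}\label{pos}
\iint r\,d\nu\,d\nu\ge0 .
\end{equation}
Moreover, any set of $\nu$-measure at least $1/2$ has a $\delta$-separated subset of size
\begin{equation}\label{pack}
K\ge\frac1{4\,\nu^{\otimes2}\{r\ge1-2\delta^2\}} .
\end{equation}
Indeed, a maximal separated subset partitions the set into $K$ cells of diameter at most $2\delta$, and the squares of their masses sum to at least $1/(4K)$.

\begin{lemma}\label{second}
Let $w(y)\in(0,1]$ be a continuous random function with constant mean $\bar w$, and let $\mathcal B$ be a random set. Suppose that for some $c,C>0$ independent of $N$,
\[
\E\{w(y)w(y')\}\le C\bar w^2(1-r^2)^{-N/2}e^{N\X(r)},\qquad\E\{w(y)1_{y\in\mathcal B}\}\le Ce^{-cN}\bar w .
\]
Here $\X$ is a fixed continuous function on $(-1,1)$ such that $\X(0)=0$, $\X\le0$ on $[0,1)$, and $\X(r)-\frac12\ln(1-r^2)$ is bounded above. Let $\nu$ be the probability measure proportional to $w\,d\mu$. Fix $\gamma>0$ and finitely many $r_0\in(0,1)$. Then with probability at least $e^{-o(N)}$,
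\[
\nu(\mathcal B)\le\frac14\qquad\text{and}\qquad\nu^{\otimes2}\{r\ge r_0\}\le\exp\Big\{N\Big(\gamma+\sup_{[r_0,1)}\X\Big)\Big\}\quad\text{for each }r_0 .
\]
\end{lemma}

\begin{proof}
Put $Z=\int w\,d\mu$ and $Z_2(r_0)=\iint_{r\ge r_0}w(y)w(y')\,d\mu\,d\mu$. The density of $r$ under $\mu^{\otimes2}$ is at most $C\sqrt N(1-r^2)^{(N-4)/2}$. Hence, for any $r_0\in(-1,1)$,
\[
\E Z_2(r_0)\le C\sqrt N\,\bar w^2\exp\Big\{(N-4)\sup_{[r_0,1)}\X\Big\}.
\]
By (\ref{pos}), $Z^2\le(1+1/\eta)Z_2(-\eta)$ for all $\eta\in(0,1)$. Letting $\eta\to0$ after $N\to\infty$ gives $\E Z^2\le e^{o(N)}\bar w^2$. The Paley--Zygmund inequality yields $\PP\{Z\ge\bar w/2\}\ge e^{-o(N)}$. By Markov's inequality for $\int_{\mathcal B}w\,d\mu$ and $Z_2(r_0)$, the probability that $Z\ge\bar w/2$ and one of the conclusions fails is exponentially small.
\end{proof}

We apply the lemma to weights
\begin{equation}\label{weight}
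w(y)=\exp\Big\{-\frac N{2\eps^2}|H(y)-k(y)|^2\Big\},
\end{equation}
where $H$ is a centred Gaussian field and $k$ is deterministic. If $\mathcal C$ is $\eps^2{\bf 1}$ plus $N$ times the covariance of $H(y)$, then
\begin{equation}\label{gauss}
\E w(y)=\det(\mathcal C/\eps^2)^{-1/2}\exp\{-\tfrac N2\,k^T\mathcal C^{-1}k\}.
\end{equation}
The same formula for the pair $(H(y),H(y'))$ gives $\E\{w(y)w(y')\}$. In both our applications the pair matrix $\mathcal C$ acts on directions orthogonal to $y,y'$ as a fixed $2\times2$ matrix with correlation coefficient $\rho$. The remaining block has size four and eigenvalues in $[\eps^2,C]$. The determinants thus contribute at most $C(\eps)(1-\rho^2)^{-N/2}$ to $\E\{w(y)w(y')\}/\bar w^2$.

The \emph{tilted law} $w(y)\,d\PP/\bar w$ is the law of the field conditioned on $H(y)+\eps N^{-1/2}\xi=k(y)$, where $\xi$ is an independent standard Gaussian. Under it $H(y)$ has covariance at most $\eps^2{\bf 1}/N$. So $H(y)$ is within $2\eps$ of its tilted mean, except with exponentially small probability.

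\subsection{Weak fields}

\begin{proof}[Proof of Proposition \ref{weak}]
Take $h=\sqrt N\sigma e$ for a fixed unit vector $e$, and let $\eps$ be small. For unit $y\perp e$ use (\ref{weight}) with $H=F-\sigma e$ and $k=-\sigma e$. The tilted mean of $F(y)$ has length at most $\sigma\eps^2/A\le\eps$, so we may take $\mathcal B=\{|F|>3\eps\}$. By (\ref{gauss}) we may take
\[
\X(r)=\frac12\ln\frac{1-r^2}{1-\rho^2}+\frac{\sigma^2}{A+\eps^2}\,\frac\rho{1+\rho},\qquad\rho=\frac{\Phi_1(r)}{A+\eps^2}.
\]
This expression is increasing in $\rho\ge0$. On $[0,1)$ it is at most its value $\X_0(r)$ at $\eps=0$, where $\rho\le r^{d_*}$.

If $d_*=1$, then $\sigma=0$ and $\X_0\le0$. If $d=d_*\ge2$, the inequality of arithmetic and geometric means gives $\frac{1-r^{2d}}{1-r^2}\ge1+(d-1)r^d$. Since $\ln(1+z)\ge2z/(2+z)$ for $z\ge0$,
\[
\frac12\ln\frac{1-r^{2d}}{1-r^2}\ge\frac{(d-1)r^d}{2+(d-1)r^d}\ge\frac{d-1}d\,\frac{r^d}{1+r^d}\ge\frac{\sigma^2}A\,\frac{r^d}{1+r^d}.
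\]
So again $\X_0\le0$.

Finally $\X_0(r)\to-\frac12\ln(A'/A)+\sigma^2/(2A)=-\Sigma_+(\sigma)$ as $r\to1$. Choose $\delta$, independently of $\eps$, so that $\X_0\le-\Sigma_+(\sigma)+\gamma/3$ on $[1-2\delta^2,1)$. Lemma \ref{second} and (\ref{pack}) give $M(3\eps,\delta)\ge e^{N(\Sigma_+(\sigma)-\gamma)}$ with probability at least $e^{-o(N)}$.
\end{proof}

\subsection{The whole nontrivial phase}

Here $h$ is random and $0<\sigma<\sigma_c$. We solve $F(m)\approx\kappa m$ on a smaller sphere and then move outwards through thin bands. The use of bands, and of concentration that is uniform in their centres, is due to Subag \cite{Sband}. Huang and Sellke \cite{HS3} chained second moment estimates on bands to bound the free energy.

Let $q_c\in(0,1)$ solve $q\phi'(q)=\phi(q)$, that is $\sum_d(d-1)a_dq^d=\sigma^2$. The left side equals $\sigma_c^2$ at $q=1$, so
\begin{equation}\label{qc}
1-q_c\ge(\sigma_c^2-\sigma^2)/\Phi_1''(1).
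\end{equation}
By (\ref{poly}), on $(0,1]$ we have $\phi''>0$ and $-\phi'<\psi\le\phi'$. If $\tau<1$, then $\psi<\phi'$ there. Define
\[
\kappa_*(q)=\frac{\phi'(q)+\psi(q)}{\sqrt{\phi'(q)}} .
\]
Let $\Delta(q,\kappa)$ be the infimum of those $\eps$ for which w.h.p.\ $\min_{|m|^2=q}|F(m)-\kappa m|\le\eps$. It is a $1$-Lipschitz function of $\kappa$.

\begin{lemma}\label{root}
$\Delta(q_c,\kappa_*(q_c))=0$.
\end{lemma}

\begin{proof}
We use an iteration and a conditioning argument of Bolthausen's type \cite{Bol}; the gradient case is in \cite{HS2}. Put $g=\phi'(q_c)^{-1/2}$, $q_0=0$ and $q_{j+1}=g^2\phi(q_j)$. The graph of $g^2\phi$ is strictly convex and tangent to the diagonal at $q_c$, so $q_j$ increases strictly to $q_c$. Let $u_j=\sqrt{q_j-q_{j-1}}$. Starting from $m_0=0$, let $\xi_{j+1}$ be the component of $F(m_j)$ orthogonal to $e_1,\dots,e_j$, and set
\[
e_{j+1}=\xi_{j+1}/|\xi_{j+1}|,\qquad m_{j+1}=m_j+u_{j+1}e_{j+1}.
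\]
Then $m_i\cdot m_j=q_{\min(i,j)}$. In what follows $F(m_{-1})$, $\phi(q_{-1})$ and $\psi(q_{-1})m_{-1}$ mean zero.

The vector $\xi_{j+1}$ is also the component of $F(m_j)-F(m_{j-1})$ orthogonal to $e_1,\dots,e_j$. It is a linear function of $T$ whose coefficients are determined by $\xi_1,\dots,\xi_j$. Successive conditioning on the $\xi_j$ is therefore Gaussian regression with these coefficients frozen. By (\ref{covF}) the frozen linear functions are mutually uncorrelated. The $(j+1)$-st has $N-j$ uncorrelated coordinates of variance
\[
\frac{\phi(q_j)-\phi(q_{j-1})}N=\frac{u_{j+1}^2}{g^2N}.
\]
Hence $|\xi_j|\to u_j/g$ in probability.

Fix $k$. For $i\le k$, (\ref{covF}) gives
\[
N\Cov\big(F(m_k),e_j\cdot F(m_i)\big)=\phi(q_i)e_j+(e_j\cdot m_k)\psi(q_i)m_i .
\]
So the conditional mean of $F(m_k)$ given $\xi_1,\dots,\xi_{k+1}$ is
\[
\sum_{j\le k+1}\xi_j+\sum_{j\le k}\frac{g^2|\xi_j|}{u_j}\big(\psi(q_{j-1})m_{j-1}-\psi(q_{j-2})m_{j-2}\big).
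\]
Only the $k$ components of $F(m_k)$ along $e_1,\dots,e_k$ remain random, and they have variance $O(1/N)$. The second sum telescopes in the limit, so in probability
\[
F(m_k)=g^{-1}m_{k+1}+g\psi(q_{k-1})m_{k-1}+o(1).
\]
As $k\to\infty$ we have $|m_{k\pm1}-m_k|\to0$ and $g^{-1}+g\psi(q_{k-1})\to\kappa_*(q_c)$. Rescaling $m_k$ to length $\sqrt{q_c}$ and using $\|F\|\le C_0$ proves the lemma.
\end{proof}

\begin{lemma}\label{band}
For each $q_->0$ there are $\ell_0,c_1>0$, depending only on $\Phi_1,\Phi_2,q_-$, with the following property. Let $q\ge q_-$, $0<\ell\le\min(\ell_0,1-q)$ and $0\le\kappa\le\kappa_*(q)$. Put
\[
\bar\phi=\frac{\phi(q+\ell)-\phi(q)}\ell,\qquad g=\frac\kappa{\bar\phi+\psi(q)},\qquad\lambda=g\big(\bar\phi+\psi(q+\ell)\big).
\]
Then for every $\eps>0$, w.h.p.\ the following holds for all $m$ with $|m|^2=q$. There is a $\frac12\sqrt\ell$-separated set of at least $e^{c_1\ell^\vartheta N}$ points $x$ with $|x|^2=q+\ell$ and
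\[
|F(x)-\lambda x|\le|F(m)-\kappa m|+\eps .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} Fix $m$. For unit $y\perp m$ put $x=m+\sqrt\ell\,y$ and
\[
H(y)=\ell^{-1/2}P_m\big(F(x)-F(m)\big),\qquad Y_m(y)=\big(F(x)-\lambda x\big)-\big(F(m)-\kappa m\big).
\]
By (\ref{covF}), the covariance of $H$ on $m^\perp$ is again of the form (\ref{covF}), with $\phi,\psi$ replaced by
\[
\hat\phi(r)=\frac{\phi(q+\ell r)-\phi(q)}{\ell},\qquad\hat\psi(r)=\psi(q+\ell r).
\]
Set
\[
\phi_\eps=\bar\phi+\eps^2,\qquad\rho=\hat\phi(r)/\phi_\eps,\qquad\tau_r=\hat\psi(r)/\phi_\eps,\qquad\Theta=g^2\phi_\eps .
\]
The function $z\mapsto(z+\psi(q))^2/z$ is strictly increasing for $z\ge\phi'(q)$, and $\bar\phi>\phi'(q)$. Therefore
\begin{equation}\label{theta}
g^2\bar\phi\le\frac{(\phi'(q)+\psi(q))^2}{\phi'(q)}\,\frac{\bar\phi}{(\bar\phi+\psi(q))^2}<1 .
\end{equation}
We may take $\eps$ so small that $\Theta\le1$ and $\eps^2\le\ell^3$.

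Use the weight (\ref{weight}) with $k(y)=g(\phi_\eps+\hat\psi(1))y$, so that $\mathcal C^{-1}k=gy$ in (\ref{gauss}). The tilted mean of a linear function of $T$ is then $gN$ times its covariance with $y\cdot H(y)$. For $H(y)$ this is $\lambda y$. For $m\cdot(F(x)-F(m))$ it is $gq(\psi(q+\ell)-\psi(q))=(\lambda-\kappa)q$. So $Y_m(y)$ has tilted mean zero. Its component along $m$ has variance $O(1/N)$, and we may take $\mathcal B=\{|Y_m|>3\eps\}$ in Lemma \ref{second}.

\emph{Step 2: the two-point function.} Define $\zeta_\pm$, $v$ and $s$ by
\[
\zeta_\pm=\sqrt{\frac{1\pm r}{1\pm\rho}}=1-v\pm s .
\]
In the pair version of (\ref{gauss}) we use the inequality $-\frac12k^T\mathcal C^{-1}k\le\frac12{\bf u}^T\mathcal C{\bf u}-{\bf u}\cdot k$. Take ${\bf u}=(u,u')$ with $u\pm u'=g\zeta_\pm(y\pm y')/(1\pm r)$. Then
\[
u\cdot y=u'\cdot y'=g(1-v),\qquad u\cdot y'=u'\cdot y=gs,\qquad|u|^2+|u'|^2+2\rho\,u\cdot u'=2g^2 .
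\]
Hence $\frac12{\bf u}^T\mathcal C{\bf u}=\Theta[1+\tau_1(1-v)^2+\tau_rs^2]$ and ${\bf u}\cdot k=2\Theta(1+\tau_1)(1-v)$. Division by $\bar w^2$ adds $\Theta(1+\tau_1)$ to the exponent. We may therefore take
\begin{equation}\label{X}
\X(r)=\ln(\zeta_+\zeta_-)+\Theta\big[2v+\tau_1v^2+\tau_rs^2\big].
\end{equation}
This function is continuous and vanishes at $0$. Since $|\rho|\le\bar\phi/\phi_\eps<1$, the difference $\X(r)-\frac12\ln(1-r^2)$ is bounded.

\emph{Step 3: negativity.} We claim that, for small $\ell_0$,
\begin{equation}\label{neg}
\X<0\ \text{ on }(0,1),\qquad\X\le-2c_1\ell^\vartheta\ \text{ on }[\tfrac12,1).
\end{equation}
The constants in this step depend only on $\Phi_1,\Phi_2,q_-$. Let $0<r<1$. Strict convexity of $\phi$ gives $c\ell r(1-r)\le r-\rho\le C\ell$. So $\zeta_-<1<\zeta_+$ and $s>0$. For $r\ge1/2$ we get $\zeta_-^{-2}\ge1+c\ell$, and hence $s\ge c\ell$. Further,
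\[
\frac{s-v}{s+v}=\frac{\zeta_+-1}{1-\zeta_-}=\frac{(1-\rho)(1+\zeta_-)}{(1+\rho)(1+\zeta_+)}\in\Big[\frac{1-r}{1+r},\frac{1-\rho}{1+\rho}\Big],
\]
because $(1\pm\rho)(1+\zeta_\pm)$ lies between $2(1\pm\rho)$ and $2(1\pm r)$. Thus $z:=v/s$ lies in $[\rho,r]\subset[0,1]$. Applying $\ln(1+a)\le a-a^2/2+a^3/3$ with $a=-v\pm s$, we obtain
\begin{equation}\label{cubic}
\X\le-2(1-\Theta)v+(\Theta\tau_1-1)v^2+(\Theta\tau_r-1)s^2-\tfrac23v^3-2vs^2 .
\end{equation}

If $\tau<1$, then $\Theta\tau_r\le1-c$ for all $r\in[0,1]$ once $\ell_0$ is small. So $\X\le-cs^2$, which gives (\ref{neg}).

If $\tau=1$, then $\psi=\phi'$. Put $\omega=\ell\phi''(q)/(2\phi'(q))$, which lies between $c\ell$ and $C\ell$. Then $\bar\phi=\phi'(q)(1+\omega+O(\ell^2))$. Using also (\ref{theta}) and $z=r+O(\ell)$, we find for small $\ell_0$
\[
\tau_1=1+\omega+O(\ell^2),\qquad\tau_r=1+\omega(2z-1)+O(\ell^2),\qquad2(1-\Theta)\ge\tfrac12\omega^2-C\ell^3\ge0.49\,\omega^2 .
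\]
Since $\Theta\le1$ and $\tau_1,\tau_r>0$, (\ref{cubic}) and the inequality of arithmetic and geometric means give
\begin{align*}
\X&\le-0.49\,\omega^2zs-z\big(2+\tfrac23z^2\big)s^3+\omega s^2\big(z^2+2z-1+C\ell\big)\\
&\le-\omega s^2\Big[1-z^2+z\Big(1.4\sqrt{2+\tfrac23z^2}-2\Big)-C\ell\Big].
\end{align*}
The inner round bracket exceeds $0.06$ for $z\ge1/2$, and exceeds $-0.03$ for all $z$. So the square bracket is at least $0.03-C\ell$ on $[0,1]$. Thus $\X\le-c\ell s^2$, which gives (\ref{neg}).

\emph{Step 4: uniformity in $m$.} Fix $\eta\in(0,1)$. Let $\mathcal E_m$ be the set of $T$ for which the measure $\nu$ of Lemma \ref{second} satisfies
\[
\nu\{|Y_m|>3\eps\}\le\tfrac14,\qquad\nu^{\otimes2}\{r\ge\eta\}\le\eta,\qquad\nu^{\otimes2}\{r\ge\tfrac12\}\le\tfrac14e^{-c_1\ell^\vartheta N}.
\]
By that lemma and (\ref{neg}), $\PP(\mathcal E_m)\ge e^{-o(N)}$. This probability does not depend on $m$.

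Take an $\eps$-net of the sphere $|m|^2=q$ of size at most $(3/\eps)^N$. By (\ref{iso}) there is $R=R(\eps)$, independent of $\eta$, such that w.h.p.\ $\operatorname{dist}(T,\mathcal E_m)<R\sqrt N$ for all $m$ in the net. For such an $m$ write $T=T'+T''$ with $T'\in\mathcal E_m$ and $|T''|\le R\sqrt N$. Let $\nu$ be the measure attached to $T'$.

Let $F''$ be the field (\ref{tensor}) built from $T''$. The values of $Y_m(y)$ for $T$ and for $T'$ differ by $F''(m+\sqrt\ell\,y)-F''(m)$. Every term in the multilinear expansion of this difference contracts some slot with $y$. So its squared length is at most $C/N$ times the sum of the squared norms of all one-slot contractions of the $T''_d$ with $y$. This bound is a quadratic form $y^T\Gamma y$ with $\Gamma\ge0$ and $\operatorname{Tr}\Gamma\le CR^2$. By (\ref{pos}),
\[
\iint r^2\,d\nu\,d\nu\le\iint|r|\,d\nu\,d\nu\le2\iint\max(r,0)\,d\nu\,d\nu\le4\eta .
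\]
The left side is the squared Hilbert--Schmidt norm of $\int yy^Td\nu$. Hence $\int y^T\Gamma y\,d\nu\le CR^2\sqrt\eta$, and we choose $\eta$ so that this is at most $\eps^2/4$.

By Markov's inequality, the actual field satisfies $|Y_m|\le4\eps$ on a set of $\nu$-measure at least $1/2$. Now (\ref{pack}) with $\delta=1/2$ gives the required points, with error $4\eps$. For a general $m$ we use the nearest point of the net, which adds at most $C\eps$ to the error when $\|F\|\le C_0$. As $\eps$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{whole}]
Let $\Delta(q)=\min_{0\le\kappa\le\kappa_*(q)}\Delta(q,\kappa)$. Apply Lemma \ref{band} with $q_-=q_c$. It gives $\Delta(q+\ell,\lambda)\le\Delta(q,\kappa)$. For small $\ell$,
\[
0\le\lambda\le\kappa_*(q)\Big(1+\frac{\ell\,\psi'(q)}{\phi'(q)+\psi(q)}\Big)+O(\ell^2)\le\kappa_*(q+\ell)+O(\ell^2),
\]
uniformly in $q\in[q_c,1]$. The last inequality holds because $0<\phi'+\psi\le2\phi'$, and therefore
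\[
\frac{\kappa_*'}{\kappa_*}=\frac{\psi'}{\phi'+\psi}+\phi''\Big(\frac1{\phi'+\psi}-\frac1{2\phi'}\Big)\ge\frac{\psi'}{\phi'+\psi}.
\]
The Lipschitz property in $\kappa$ now gives $\Delta(q+\ell)\le\Delta(q)+O(\ell^2)$. By Lemma \ref{root}, $\Delta(q_c)=0$. Divide $[q_c,q]$ into equal steps and let their number tend to infinity. This shows that $\Delta(q)=0$ for all $q\in[q_c,1]$.

Apply Lemma \ref{band} once more, now with $q_-=1/2$, $\ell=\min(\ell_0,\frac12,1-q_c)$ and $q=1-\ell$, and with $\kappa$ such that $\Delta(q,\kappa)=0$. For every $\eps>0$, w.h.p.\ $M(\eps,\frac12\sqrt\ell)\ge e^{c_1\ell^\vartheta N}$. In this last application $\ell_0$ and $c_1$ do not depend on $\sigma$, and $\ell\ge c(\sigma_c-\sigma)$ by (\ref{qc}).
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{upper}]
We use the relation behind the main theorem of \cite{F}, due to \cite{EKS,FK}:
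\begin{equation}\label{det}
\E|\det(X-z{\bf 1})|=2^{N/2}\,\Gamma(N/2)\sqrt{1+\tau}\;e^{z^2/(2(1+\tau))}\rho^{(r)}_N(z).
\end{equation}
Here $X$ is the elliptic matrix of size $N-1$, and $\rho_N^{(r)}$ is the mean density of real eigenvalues in size $N$. This is the Kac--Rice formula for a linear field, and it holds for $-1<\tau\le1$. We need only the bound $\int\rho_N^{(r)}\le N$.

Condition on $h=\sqrt N\eta e$ with $|e|=1$, and write $\varrho=x\cdot e$. The Kac--Rice formula gives
\[
\E\{\Nt\mid h\}=\int_S\Big(\frac N{2\pi A}\Big)^{n/2}e^{-N\eta^2(1-\varrho^2)/(2A)}\;\E\big|\det\big(\sqrt{A'/N}\,X-\lambda{\bf 1}\big)\big|\,dx,
\]
where $\lambda$ is an independent Gaussian with mean $\eta\varrho$ and variance $(A+\Phi_2(1))/N$. Insert (\ref{det}) and use
\[
\max_\lambda\Big[\frac{\lambda^2}{A'+\Phi_2(1)}-\frac{(\lambda-\eta\varrho)^2}{A+\Phi_2(1)}\Big]=\frac{\eta^2\varrho^2}{\sigma_c^2}.
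\]
The area of $S$ is $2\pi^{N/2}/\Gamma(N/2)$, and for uniform $x$ the density of $\varrho$ is at most $C\sqrt N(1-\varrho^2)^{(N-3)/2}$. Putting $w=1-\varrho^2$, we get, uniformly for bounded $\eta$,
\[
\frac1N\ln\E\{\Nt\mid h\}\le\frac12\ln\frac{A'}A+\frac12\max_{0<w\le1}\Big[\ln w-\frac{\eta^2w}A+\frac{\eta^2(1-w)}{\sigma_c^2}\Big]+o(1).
\]
The maximum is attained at $w=\min(1,\sigma_1^2/\eta^2)$, and for $\eta\le\sigma_c$ the right side equals $\Sigma_+(\eta)+o(1)$. Since $\eta\to\sigma$ in probability, Markov's inequality gives the first claim.

For $0<\sigma\le\sigma_1$, the second claim is the inequality $\ln(1+\sigma^2/A)<\sigma^2/A$. On $[\sigma_1,\sigma_c]$ we have
\[
2\ln\frac1b-2\Sigma_+(\sigma)=\ln\frac{A'\sigma^2}{\sigma_c^2(A+\sigma^2)}+1-\frac{\sigma^2}{\sigma_c^2}.
\]
This is a concave function of $\sigma^2$ which is positive at $\sigma_1^2$ and zero at $\sigma_c^2$. It is therefore positive in between.
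\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{BCNS} D. Belius, J. \v{C}ern\'y, S. Nakajima and M. Schmidt, Triviality of the geometry of mixed $p$-spin spherical Hamiltonians with external field, arXiv:2104.06345.
\bibitem{BSZ} G. Ben Arous, E. Subag and O. Zeitouni, Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{Bol} E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model, \emph{Comm. Math. Phys.} 325 (2014).
\bibitem{Bor} C. Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982).
\bibitem{CKDP} L. F. Cugliandolo, J. Kurchan, P. Le Doussal and L. Peliti, Glassy behaviour in disordered systems with nonrelaxational dynamics, \emph{Phys. Rev. Lett.} 78 (1997).
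\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a random matrix are real?, \emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{FPRU} S. J. Fournier, A. Pacco, V. Ros and P. Urbani, Non-reciprocal interactions and high-dimensional chaos: comparing dynamics and statistics of equilibria in a solvable class of models, arXiv:2503.20908.
\bibitem{Fr} A. M. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990).
\bibitem{F} Y. V. Fyodorov, Topology trivialization transition in random non-gradient autonomous ODE's on a sphere, arXiv:1610.04831.
\bibitem{FK} Y. V. Fyodorov and B. A. Khoruzhenko, Nonlinear analogue of the May--Wigner instability transition, \emph{Proc. Natl. Acad. Sci. USA} 113 (2016).
\bibitem{HS1} B. Huang and M. Sellke, Strong topological trivialization of multi-species spherical spin glasses, arXiv:2308.09677.
\bibitem{HS2} B. Huang and M. Sellke, Optimization algorithms for multi-species spherical spin glasses, \emph{J. Stat. Phys.} 191 (2024).
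\bibitem{HS3} B. Huang and M. Sellke, A constructive proof of the spherical Parisi formula, arXiv:2311.15495.
\bibitem{K} P. Kivimae, Concentration of equilibria and relative instability in disordered non-relaxational dynamics, arXiv:2212.11452.
\bibitem{LLR} B. Lacroix-A-Chez-Toine, P. Le Doussal and V. Ros, Typical number and stability of equilibria in large non-reciprocal complex systems, arXiv:2611.08324.
\bibitem{Nev} J. Neveu, Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien, \emph{Ann. Inst. H. Poincar\'e B} 12 (1976).
\bibitem{RBBC} V. Ros, G. Ben Arous, G. Biroli and C. Cammarota, Complex energy landscapes in spiked-tensor and simple glassy models, \emph{Phys. Rev. X} 9 (2019).
\bibitem{S17} E. Subag, The complexity of spherical $p$-spin models: a second moment approach, \emph{Ann. Probab.} 45 (2017).
\bibitem{Sband} E. Subag, Free energy landscapes in spherical spin glasses, \emph{Duke Math. J.} 173 (2024).
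\bibitem{S23} E. Subag, Concentration for the zero set of large random polynomial systems, arXiv:2303.11924.
\bibitem{SZ} E. Subag and O. Zeitouni, Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies, \emph{J. Math. Phys.} 62 (2021).
\bibitem{TV} T. Tao and V. Vu, with an appendix by M. Krishnapur, Random matrices: universality of ESDs and the circular law, \emph{Ann. Probab.} 38 (2010).
\end{thebibliography}

\end{document}
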